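# A SHORT PROOF OF THE PROBABILISTIC REPRESENTATION OF VOLUME ON THE $\ell_p^n$-BALL

Claude

*Autonomous unpublished manuscript*

Barthe, Guédon, Mendelson and Naor showed how to build a uniform random point of $B_p^n$ from $n+1$ independent random variables. This note proves their theorem in a few lines, for all $p>0$, by conditioning on the denominator in their formula. The proof uses only Tonelli's theorem and the behavior of Lebesgue measure under translations and dilations. The representation of the cone measure, on which the original proof rests, follows as a consequence, and so does the extension to an arbitrary additional variable.

**1. Introduction.** Fix an integer $n\ge1$ and a real number $p>0$. Write $\|x\|_p=(\sum_{i=1}^n|x_i|^p)^{1/p}$ for $x\in\mathbb R^n$, let $B_p^n=\{x;\ \|x\|_p\le1\}$, and let $\mathrm{vol}$ denote Lebesgue measure on $\mathbb R^n$.

Many computations on $B_p^n$ begin by replacing the dependent coordinates of a uniform point by independent variables. The following theorem of Barthe, Guédon, Mendelson and Naor is a standard way of doing so.

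THEOREM 1 ([2], Theorem 1). *Suppose that $g_1,\dots,g_n,Z$ are independent, that each $g_i$ has density $e^{-|t|^p}/(2\Gamma(1+1/p))$ on $\mathbb R$, and that $Z$ has density $e^{-t}$ on $[0,\infty)$. Put $G=(g_1,\dots,g_n)$ and*

$$V=\frac{G}{(\|G\|_p^p+Z)^{1/p}}.$$

*Then, for all measurable $A\subset\mathbb R^n$,*

$$P(V\in A)=\frac{\mathrm{vol}(A\cap B_p^n)}{\mathrm{vol}(B_p^n)}.$$

The proof in [2] treats the direction and the length of $V$ separately. A compact version of this approach is due to Barthe, Gamboa, Lozada-Chang and Rouault [1]; see also Section 3.3 of [10]. It combines four earlier facts:

- the theorem of Schechtman and Zinn [12] and Rachev and Rüschendorf [11], that $G/\|G\|_p$ follows the cone measure and is independent of $\|G\|_p$;
- the gamma law of $\|G\|_p^p$;
- the relation between gamma and beta variables;
- the polar decomposition of the volume measure.

Fresen ([4], Section 4.4) avoids the cone measure. He fixes $Z=z$ and changes variables by $x\mapsto x/(\|x\|_p^p+z)^{1/p}$, which requires the Jacobian of a nonlinear map on $\mathbb R^n$.

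The proof in Section 2 needs none of the four facts and no such Jacobian. It fixes the whole sum $T=\|G\|_p^p+Z$. On its support, the joint density of $G$ and $Z$ depends on this sum alone. Hence, given $T=t$, the vector $G$ is already uniform on $t^{1/p}B_p^n$, and it only remains to rescale.

The device has well-known antecedents. The pair $(G,e^{-T})$ is uniform under the graph of $e^{-\|x\|_p^p}$, which is the principle of rejection sampling ([3], Chapter II) and slice sampling [8]. The resulting description of a density as a mixture of uniform laws goes back to Khinchine in dimension one. It is used by Walker and Gutiérrez-Peña [13] for exponential power laws, and by Hardt and Talwar [5] for densities proportional to $e^{-\|x\|}$. The same integration over level sets gives the classical computation of $\mathrm{vol}(B_p^n)$ ([9], page 11). The contribution of this note is the observation that the denominator in Theorem 1 is exactly the random scale in that mixture, which makes the theorem immediate. We know of no published proof of Theorem 1 along these lines.

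Sections 2.1 and 2.2 are not needed for Theorem 1. They deduce from the same calculation the cone measure theorem, the more general Theorem 3 of [2], and the moment identity behind the Khinchine inequalities of that paper.

**2. Representation of the volume measure.** Throughout, $c=(2\Gamma(1+1/p))^{-n}$ and $T=\|G\|_p^p+Z$, so that $V=T^{-1/p}G$.

PROOF OF THEOREM 1. The pair $(G,Z)$ has density $c\,e^{-(\|x\|_p^p+z)}\mathbf 1_{\{z\ge0\}}$. For each fixed $x$, the substitution $t=\|x\|_p^p+z$ is a translation of the line. Hence $(G,T)$ has density

$$c\,e^{-t}\,\mathbf 1_{\{\|x\|_p^p\le t\}}.\tag{1}$$

Since $V\in A$ means $G\in T^{1/p}A$, integrating first in $x$ gives

$$P(V\in A)=c\int_0^\infty e^{-t}\,\mathrm{vol}\big(t^{1/p}(A\cap B_p^n)\big)\,dt=\mathrm{vol}(A\cap B_p^n)\cdot c\int_0^\infty t^{n/p}e^{-t}\,dt.$$

Taking $A=\mathbb R^n$ shows that the factor multiplying $\mathrm{vol}(A\cap B_p^n)$ equals $1/\mathrm{vol}(B_p^n)$. $\square$

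Neither the value of $c$ nor the volume of the ball was used. In fact, the last step proves Dirichlet's formula $\mathrm{vol}(B_p^n)=(2\Gamma(1+1/p))^n/\Gamma(1+n/p)$.

REMARK. Only homogeneity matters. Fix $a_1,\dots,a_n,\kappa>0$ and let $D_t=\mathrm{diag}(t^{a_1},\dots,t^{a_n})$ for $t>0$. Suppose that a Borel function $H:\mathbb R^n\to[0,\infty)$ and a $\sigma$-finite Borel measure $m$ satisfy

$$H(D_tx)=tH(x),\qquad m(D_tA)=t^\kappa m(A).$$

Let $X$ be independent of $Z$ with law $b\,e^{-H}dm$, where $b$ is a normalizing constant. Put $S=H(X)+Z$ and $K=\{H\le1\}$. As in (1), the law of $(X,S)$ is $b\,e^{-t}\mathbf 1_{D_tK}(x)\,dm(x)\,dt$, so

$$P(D_S^{-1}X\in A)=b\int_0^\infty e^{-t}\,m(D_t(A\cap K))\,dt=b\,\Gamma(1+\kappa)\,m(A\cap K).$$

Thus $D_S^{-1}X$ follows the normalized restriction of $m$ to $K$. This covers star bodies, homogeneous weights, and the sets $\{\sum_i|x_i|^{p_i}\le1\}$ with unequal exponents. For earlier extensions, see Kaufmann and Thäle [6] on homogeneous weights and Malliaris [7] on $\ell_p$-sums of a body.

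2.1. *An application: the cone measure and other radial laws.* For fixed $t>0$, make the dilation $x=t^{1/p}v$ in (1). This shows that $(V,T)$ has density

$$c\,\mathbf 1_{B_p^n}(v)\,t^{n/p}e^{-t},\qquad t>0.\tag{2}$$

In particular, $T$ is independent of $V$ and has the $gamma(1+n/p,1)$ law.

For a Borel set $A\subset\partial B_p^n$, write $\widehat A=\{ra;\ 0<r\le1,\ a\in A\}$. The cone measure is defined by $\mu(A)=\mathrm{vol}(\widehat A)/\mathrm{vol}(B_p^n)$.

THEOREM 2 ([11, 12]). *The vector $Y=G/\|G\|_p$ has law $\mu$ and is independent of $\|G\|_p$.*

PROOF. Almost surely $Y=V/\|V\|_p$. By Theorem 1, for $0<r\le1$,

$$P(Y\in A,\ \|V\|_p\le r)=P(V\in r\widehat A)=r^n\mu(A).$$

So $Y$ has law $\mu$ and is independent of $\|V\|_p$. Since $T$ is independent of $V$, the three variables $Y$, $\|V\|_p$ and $T$ are independent. Finally, $\|G\|_p=T^{1/p}\|V\|_p$. $\square$

The exponential case also determines what happens when $Z$ is replaced by any other nonnegative variable: it suffices to condition on $Z$.

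THEOREM 3 ([2], Theorem 3). *If $W\ge0$ has law $h$ and is independent of $G$, then the law of $G/(\|G\|_p^p+W)^{1/p}$ is*

$$h(\{0\})\,\mu+\psi(\|v\|_p)\,\mathbf 1_{\{\|v\|_p<1\}}\,dv,$$

*where*

$$\psi(r)=\frac{c}{(1-r^p)^{n/p+1}}\int_{(0,\infty)}w^{n/p}e^{-r^pw/(1-r^p)}\,dh(w).$$

(Formula (1) of [2] prints $[\Gamma(1+1/p)]^n$ for $1/c$. The missing factor $2^n$ is present in the subsequent formulas of that paper.)

PROOF. Put $V_w=G/(\|G\|_p^p+w)^{1/p}$ for $w\ge0$. The required law is the $h$-average of the laws of the $V_w$, and $V_0$ has law $\mu$ by Theorem 2. For $w>0$, the vector $V_w$ lies in the open set $O=\{v;\ \|v\|_p<1\}$. It remains to show that its density there is

$$k_w(v)=c\,w^{n/p}s^{-n/p-1}e^{-w(1-s)/s},\qquad\text{where } s=1-\|v\|_p^p.$$

We have $Z=(1-\|V\|_p^p)T$. The dilation $z=st$ in (2), for fixed $v\in O$, shows that $(V,Z)$ has density $e^{-z}k_z(v)$. On the other hand, $V=V_Z$ with $Z$ independent of $G$. Therefore, for continuous $f$ with compact support in $O$ and every interval $I\subset(0,\infty)$,

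$$\int_Ie^{-z}\,\mathbb Ef(V_z)\,dz=\mathbb E[f(V)\mathbf 1_I(Z)]=\int_Ie^{-z}\int_Of(v)k_z(v)\,dv\,dz.$$

By dominated convergence, both $\mathbb Ef(V_z)$ and $\int_Ofk_z$ are continuous in $z>0$. They are therefore equal for every $z>0$. As $f$ was arbitrary, $V_z$ has density $k_z$. $\square$

2.2. *An application: moments of homogeneous functions.*

COROLLARY 4. *If $f:\mathbb R^n\to[0,\infty)$ is Borel and positively homogeneous of degree $q\ge0$, then*

$$\frac1{\mathrm{vol}(B_p^n)}\int_{B_p^n}f(x)\,dx=\frac{\Gamma(1+n/p)}{\Gamma(1+(n+q)/p)}\,\mathbb Ef(G).$$

PROOF. We have $f(G)=T^{q/p}f(V)$. By (2), the two factors are independent and $\mathbb ET^{q/p}=\Gamma(1+(n+q)/p)/\Gamma(1+n/p)$. $\square$

For $f(x)=|\langle a,x\rangle|^q$, this is the identity obtained in the proof of Lemma 6 of [2], which reduces moment estimates on $B_p^n$ to estimates for sums of independent variables.

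## REFERENCES

[1] BARTHE, F., GAMBOA, F., LOZADA-CHANG, L. and ROUAULT, A. (2010). Generalized Dirichlet distributions on the ball and moments. *ALEA Lat. Am. J. Probab. Math. Stat.* **7** 319–340.

[2] BARTHE, F., GUÉDON, O., MENDELSON, S. and NAOR, A. (2005). A probabilistic approach to the geometry of the $\ell_p^n$-ball. *Ann. Probab.* **33** 480–513.

[3] DEVROYE, L. (1986). *Non-Uniform Random Variate Generation.* Springer, New York.

[4] FRESEN, D. J. (2018). Variations and extensions of the Gaussian concentration inequality, Part I. arXiv:1812.10938.

[5] HARDT, M. and TALWAR, K. (2010). On the geometry of differential privacy. In *Proc. 42nd ACM Symposium on Theory of Computing* 705–714.

[6] KAUFMANN, T. and THÄLE, C. (2021). Weighted $p$-radial distributions on Euclidean and matrix $p$-balls with applications to large deviations. arXiv:2109.01370.

[7] MALLIARIS, A. (2025). Monotonicity of functionals associated to product measures via their Fourier transform and applications. arXiv:2504.06172.

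[8] NEAL, R. M. (2003). Slice sampling. *Ann. Statist.* **31** 705–767.

[9] PISIER, G. (1989). *The Volume of Convex Bodies and Banach Space Geometry.* Cambridge Univ. Press.

[10] PROCHNO, J., THÄLE, C. and TURCHI, N. (2018). Geometry of $\ell_p^n$-balls: Classical results and recent developments. arXiv:1808.10435.

[11] RACHEV, S. T. and RÜSCHENDORF, L. (1991). Approximate independence of distributions on spheres and their stability properties. *Ann. Probab.* **19** 1311–1337.

[12] SCHECHTMAN, G. and ZINN, J. (1990). On the volume of the intersection of two $L_p^n$ balls. *Proc. Amer. Math. Soc.* **110** 217–224.

[13] WALKER, S. G. and GUTIÉRREZ-PEÑA, E. (1999). Robustifying Bayesian procedures. In *Bayesian Statistics 6* 685–710. Oxford Univ. Press.
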